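\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amscd,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\locus}{locus}
\DeclareMathOperator{\RatCurves}{RatCurves}

\begin{document}

\title{Lines on contact manifolds and pencils of one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about a projective contact manifold $X$ comes
from its lines, the rational curves on which the contact line bundle
has degree one. Let $H$ be a compact covering family of lines, and let
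$H_x \subset H$ consist of those through a general point $x$. Kebekus
proved in \cite{KebII} that the tangent map
$$
\begin{array}{rccc}
  \tau_x : & H_x & \to & \P(T_X^*|_x)\\
  & \ell & \mapsto & [T_\ell|_x]
\end{array}
$$
to the space of tangent directions at $x$ is a birational immersion.
He also showed that the union $\locus(H_x)$ of these lines is
normalized by a cone. This note gives a short proof of both results,
in a sharper form.

\begin{thm}\label{thm:main}
  The following holds for a general point $x\in X$.
  \begin{enumerate}
  \item The space $H_x$ is smooth and $\tau_x$ is a closed embedding.
    In particular, $\tau_x$ is a birational immersion.
  \item The lines in $H_x$ are smooth, and two distinct ones meet only
    in $x$.
  \item The variety $\locus(H_x)$ and the projective cone over
    $\tau_x(H_x)$ have isomorphic normalizations.
  \end{enumerate}
\end{thm}

The idea is as follows. Choose a parameterized line through each point
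of a small open set $V\subset X$, so as to obtain a map $\Phi :
V\times\P_1\to X$. Since lines have degree one, the contact form pulls
back to a pencil $\alpha+t\beta$ of one-forms on $V$, and the tangent
directions of the lines determine this pencil. The pencil in turn
determines $\Phi$, because its characteristic curves are the fibers of
$\Phi$. Apart from textbook material, the proof uses only the two
general facts on free rational curves which are recalled in
section~\ref{sec:setup}. No earlier result on contact manifolds is
needed.

\subsubsection*{Earlier work}

What is new here is the proof, not the statement. The argument of
\cite{KebII} builds on the smoothness of the lines and the Legendrian
property of $\locus(H_x)$, both from \cite{KebI}, and on the theorem
of \cite{Keb02} that a general point of $\locus(H_x)$ lies on a single
member of $H_x$. Hwang and Mok \cite{HM04} proved birationality of the
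tangent map for all uniruled manifolds, using differential systems and
the characterization of projective space by Cho, Miyaoka and
Shepherd-Barron. The injectivity of $\tau_x$ and the assertion on
intersections are due to Kebekus \cite[thms.~4.1 and 5.1]{KebIIb}. His
proof of injectivity combines jet bundles with the deformation theory
of tangent pairs of rational curves from \cite{KK04}. Contact Fano
manifolds have recently been classified \cite{OAI26, HLW26, Fu26}, but
this does not give an independent proof: all three papers take the
smoothness of $\tau_x(H_x)$ as an input, see
e.g.~\cite[prop.~3.1]{Fu26}.

Several of our ingredients have known sources. Lemma~\ref{lem:h0} is a
part of \cite[lem.~3.5]{KebI}, and formula~\eqref{eq:beta} is a
version of \cite[prop.~3.1]{KebI}; both are proved below. Recovering
an isotopy from the characteristics of a path of contact forms is the
mechanism behind Gray's stability theorem \cite{Gra59}, see
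\cite{Sev99}. The use of Cauchy characteristics in the study of
tangent maps is due to Hwang and Mok, who apply them to a different
distribution. The section $\Sigma'$ which appears in
section~\ref{sec:cone} is the one constructed in \cite{KebII}.

\section{Setup}\label{sec:setup}

Let $X$ be a complex projective manifold with a contact structure
$$
\begin{CD}
  0 @>>> F @>>> T_X @>{\theta}>> L @>>> 0.
\end{CD}
$$
A local frame of the line bundle $L$ turns $\theta$ into an ordinary
one-form $\vartheta$, which we call a local contact form. The contact
condition says that $d\vartheta|_F$ is non-degenerate, and it yields
an isomorphism $F\cong F^*\otimes L$.

As in \cite{KebII}, we fix a compact component $H\subset
\RatCurves^n(X)$ whose members cover $X$ and have degree one on $L$.
Write $\pi : U\to H$ for the universal $\P_1$-bundle and $\iota : U\to
X$ for the evaluation. The sets $H_x$ and $\locus(H_x)$ carry their
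reduced structures and are allowed to be reducible. Let $t$ be the
coordinate on $\P_1=\C\cup\{\infty\}$, and let
$$
B=\Bigl\{\, t\mapsto \frac{at}{1+bt} \ \Big|\ a\in\C^*,\ b\in\C \,\Bigr\}
$$
be the stabilizer of $0$ in $\Aut(\P_1)$.

A morphism $f:\P_1\to X$ is \emph{free} if $f^*T_X$ is globally
generated. Let $M$ be the set of free morphisms which map $\P_1$
birationally onto a member of $H$. The following facts hold for
rational curves on any complex projective manifold, see
\cite[II.1.7, II.2.15, II.3.4 and II.3.11]{K96}.
\begin{enumerate}
\item[(A)] The set $M$ is a smooth variety, open in $\Hom(\P_1,X)$. It
  is a principal $\Aut(\P_1)$-bundle over the open set of free members
  of $H$, and over this set $U$ is the associated $\P_1$-bundle. We
  have $T_M|_f=H^0(\P_1,f^*T_X)$, and the differential of $f\mapsto
  f(t)$ is $\sigma\mapsto\sigma(t)$.
\item[(B)] All members of $H$ through a general point of $X$ are free.
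\end{enumerate}
By (A), the map $f\mapsto f(0)$ is a submersion. Its fiber $M_x$ over
$x$ is therefore smooth, and $T_{M_x}|_f$ consists of the sections
which vanish at $0$. For general $x$, it follows from (B) that
$$
K_x:=\iota^{-1}(x)=M_x/B
$$
is a compact manifold. We will see in corollary~\ref{cor:injective}
that $\pi$ identifies it with $H_x$. The pull-back of $U$ to $K_x$ is
the $\P_1$-bundle $U_x=(M_x\times\P_1)/B$. The evaluation $\iota_x :
U_x\to\locus(H_x)$ maps the section $\Sigma:=\{t=0\}$ to the point
$x$.

\section{Deformations of lines}

We begin with a single line. The first lemma will account for the fact
that $\tau_x$ is everywhere defined and immersive.

\begin{lem}\label{lem:h0}
  If $f\in M$, then $h^0(\P_1,f^*T_X(-2))=1$, and $f$ is an immersion.
\end{lem}

\begin{proof}
  Since $f^*L(-2)=\O(-1)$ has no sections and $F\cong F^*\otimes L$,
  we have
  $$
  H^0(f^*T_X(-2))=H^0(f^*F(-2))\cong H^0(f^*F^*(-1)).
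  $$
  The dual of the contact sequence gives
  $$
  0\to\O(-2)\to f^*T_X^*(-1)\to f^*F^*(-1)\to 0.
  $$
  The middle term has no sections because $f$ is free. Hence
  $H^0(f^*F^*(-1))$ injects into $H^1(\O(-2))\cong\C$. On the other
  hand, $df$ is a non-zero section of $f^*T_X(-2)$. If it had a zero,
  then $f^*T_X(-2)$ would contain $\O(1)$ and have two independent
  sections.
\end{proof}

Next, we compute the contact form on a family of lines. The sections
of $\O_{\P_1}(1)$ are written as polynomials of degree at most one in
$t$.

\begin{lem}\label{lem:pencil}
  Let $S$ be a complex manifold and $\Phi:S\times\P_1\to X$ a
  holomorphic family of elements of $M$. Set $\varphi=\Phi(\cdot,0)$
  and $v=\partial_t\Phi(\cdot,0)$. Let $s\in S$, and let $\vartheta$
  be a local contact form at $\varphi(s)$. After shrinking $S$ about
  $s$, there are an isomorphism $\Phi^*L\cong\O_{S\times\P_1}(1)$ and
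  a one-form $\beta$ on $S$ such that
  \begin{equation}\label{eq:pencil}
    \Phi^*\theta=\varphi^*\vartheta+t\beta .
  \end{equation}
  For every tangent vector $\xi$ of $S$ with $d\varphi(\xi)\in F$, we
  have
  \begin{equation}\label{eq:beta}
    \beta(\xi)=d\vartheta\bigl(v,d\varphi(\xi)\bigr).
  \end{equation}
\end{lem}

\begin{proof}
  The bundle $\Phi^*L$ has degree one on each fiber $\P_1$, so it is
  isomorphic to $\O_{S\times\P_1}(1)$ locally over $S$. On each fiber,
  the $\P_1$-component of $\Phi^*\theta$ is a section of
  $T_{\P_1}^*(1)=\O(-1)$ and thus zero, while the $S$-component is a
  section of a sum of copies of $\O(1)$. Therefore
  $\Phi^*\theta=\alpha+t\beta$ with holomorphic one-forms $\alpha$ and
  $\beta$ on $S$. Multiply the isomorphism by a unit on $S$ so that,
  along $t=0$, it matches the frame of $L$ which defines $\vartheta$.
  Then $\alpha=\varphi^*\vartheta$, and near $t=0$ we have
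  $\Phi^*\vartheta=u\cdot(\alpha+t\beta)$, where $u$ is a function
  with $u(\cdot,0)=1$. At the points of $S\times\{0\}$, this gives
  $$
  \Phi^*d\vartheta=du\wedge\alpha+d\alpha+dt\wedge\beta .
  $$
  Evaluate on $(\partial_t,\xi)$. Since $\alpha$ comes from $S$ and
  $\alpha(\xi)=0$, only the last term contributes, and we obtain
  \eqref{eq:beta}.
\end{proof}

The main step is to show that the pencil \eqref{eq:pencil} determines
the family.

\begin{prop}\label{prop:rigid}
  Let $V\subset X$ be an analytic open set, and let $x\mapsto f_x$ and
  $x\mapsto g_x$ be holomorphic maps $V\to M$ with $f_x(0)=g_x(0)=x$.
  \begin{enumerate}
  \item If $f_x'(0)=g_x'(0)$ for all $x\in V$, then
    $g_x(t)=f_x\bigl(t/(1+bt)\bigr)$ for some $b=b(x)\in\C$.
  \item If $f_x(\infty)=g_x(\infty)$ for all $x\in V$, then
    $g_x(t)=f_x(at)$ for some $a=a(x)\in\C^*$.
  \end{enumerate}
\end{prop}

\begin{proof}
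  Set $\Phi(x,t)=f_x(t)$ and $\Psi(x,t)=g_x(t)$, and fix $x_0\in V$.
  After shrinking $V$ about $x_0$, lemma~\ref{lem:pencil} gives
  $$
  \Phi^*\theta=\vartheta+t\beta
  \qquad\text{and}\qquad
  \Psi^*\theta=\vartheta+t\gamma=:\eta .
  $$
  In case (1), formula~\eqref{eq:beta} shows that $\beta$ and $\gamma$
  agree on $F=\ker\vartheta$. In case (2), they represent the same
  form $\Phi(\cdot,\infty)^*\theta$ in two frames of
  $\Phi(\cdot,\infty)^*L$. Thus
  $$
  \gamma=a\beta+b\vartheta
  $$
  with holomorphic functions $a$ and $b$ on $V$, where $a=1$ in case
  (1), and where $b=0$ and $a$ has no zeros in case (2). Put
  $\tilde\Phi(x,t)=\Phi\bigl(x,at/(1+bt)\bigr)$. We have to show that
  $\tilde\Phi=\Psi$ on $\{x_0\}\times\P_1$. By the identity theorem,
  it is enough to prove equality near $(x_0,0)$.

  The form $\vartheta+t\beta$ does not involve $dt$, so it is pulled
  back by simply substituting for $t$. Hence $\tilde\Phi^*\vartheta$
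  is a unit multiple of
  $$
  \vartheta+\frac{at}{1+bt}\,\beta=\frac{\eta}{1+bt}.
  $$
  Both $\tilde\Phi$ and $\Psi$ therefore pull $\vartheta$ back to a
  unit multiple of $\eta$. Both are submersions near $(x_0,0)$, as
  they restrict to the identity on $V\times\{0\}$.

  Consider the hyperplane field $D=\ker\eta=(d\Psi)^{-1}(F)$. On $D$,
  the two-forms $d\eta$ and $\Psi^*d\vartheta$ agree up to a unit.
  Since $d\Psi$ maps $D$ onto $F$, and since $d\vartheta|_F$ is
  non-degenerate, we find
  $$
  \ker d\Psi=\{\xi\in D \mid d\eta(\xi,D)=0\}.
  $$
  The same reasoning applies to $\tilde\Phi$, so that $\ker
  d\tilde\Phi=\ker d\Psi$. Now use $(y,t)=(\Psi(x,t),t)$ as
  coordinates near $(x_0,0)$. In these coordinates, $\tilde\Phi$ is
  independent of $t$, and it equals $y$ for $t=0$. Thus
  $\tilde\Phi=y=\Psi$.
\end{proof}

\section{Injectivity of the tangent map}

Generic smoothness turns proposition~\ref{prop:rigid} into a statement
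about all pairs of lines through a general point.

\begin{prop}\label{prop:general}
  Let $x\in X$ be a general point and let $f,g\in M_x$ be arbitrary.
  \begin{enumerate}
  \item If $f'(0)=g'(0)$, then $g(t)=f\bigl(t/(1+bt)\bigr)$ for some
    $b\in\C$.
  \item If $f(\infty)=g(\infty)$, then $g(t)=f(at)$ for some
    $a\in\C^*$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Fix one of the two assertions, and let $Z\subset M\times M$ be the
  set of pairs with $f(0)=g(0)$ which violate it. The hypothesis is a
  closed condition, and the pairs which satisfy the conclusion form
  the image of $M\times\C$ or of $M\times\C^*$ under a morphism. Hence
  $Z$ is constructible, and so it is a finite union of smooth locally
  closed subvarieties. Suppose that one of these dominates $X$ under
  $(f,g)\mapsto f(0)$. This map is then a submersion at some point and
  has a holomorphic section over an analytic open set $V\subset X$,
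  contrary to proposition~\ref{prop:rigid}. The image of $Z$ is
  therefore contained in a proper subvariety of $X$.
\end{proof}

For the rest of the paper, $x$ is a point for which (B) and
proposition~\ref{prop:general} hold.

\begin{cor}\label{cor:embedding}
  The map $f\mapsto[f'(0)]$ induces a closed embedding
  $K_x\to\P(T_X^*|_x)$.
\end{cor}

\begin{proof}
  By lemma~\ref{lem:h0}, the map is a morphism on $M_x$. It is
  $B$-invariant and descends to $K_x$. If $[f'(0)]=[g'(0)]$, rescale
  the parameter of $g$ so that $f'(0)=g'(0)$.
  Proposition~\ref{prop:general}(1) then places $f$ and $g$ in the
  same $B$-orbit. This proves injectivity.

  The differential of the map $M_x\to T_X|_x$, $f\mapsto f'(0)$, is
  $\sigma\mapsto\sigma'(0)$. Its kernel consists of the sections which
  vanish twice at $0$, and has dimension one by lemma~\ref{lem:h0}.
  The differential of $f\mapsto[f'(0)]$ thus has a kernel of dimension
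  at most two, which must be the tangent space to the two-dimensional
  $B$-orbit. The induced map on the compact manifold $K_x$ is
  therefore an injective immersion.
\end{proof}

It remains to compare $K_x$ with $H_x$.

\begin{cor}\label{cor:injective}
  The evaluation $\iota_x$ maps $U_x\setminus\Sigma$ injectively to
  $X\setminus\{x\}$. The lines in $H_x$ are smooth, two distinct ones
  meet only in $x$, and $\pi:K_x\to H_x$ is an isomorphism.
\end{cor}

\begin{proof}
  The group $B$ is transitive on $\P_1\setminus\{0\}$, so every point
  of $U_x\setminus\Sigma$ is represented by a pair $(f,\infty)$.
  Injectivity is then proposition~\ref{prop:general}(2). If we had
  $f(\infty)=x$, the same proposition would apply to $g(t)=f(1/t)$ and
  give $f(1/t)=f(at)$ for all $t$. This is impossible, since $f$ is
  generically injective.

  It follows that distinct lines in $H_x$ meet only in $x$, and that
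  every $f\in M_x$ is injective. By lemma~\ref{lem:h0}, $f$ is an
  embedding. In other words, $\iota$ embeds each fiber of $\pi$ over
  $H_x$. The manifold $K_x=\iota^{-1}(x)$ therefore meets such a fiber
  in a single point and is not tangent to it. Hence $\pi|_{K_x}$ is a
  closed embedding with image $H_x$.
\end{proof}

The two corollaries prove parts (1) and (2) of theorem~\ref{thm:main}.

\section{The cone structure of $\locus(H_x)$}\label{sec:cone}

Let $C$ be the projective cone over $\tau_x(H_x)$. The following
proposition is part (3) of theorem~\ref{thm:main}.

\begin{prop}
  The normalizations of $\locus(H_x)$ and of $C$ are isomorphic. Both
  are obtained from $U_x$ by contracting each connected component of
  $\Sigma$ to a point.
\end{prop}

\begin{proof}
  We first construct a section of $U_x\to H_x$ which avoids $\Sigma$.
  Fix a vector $w\in T_X|_x\setminus F|_x$. Given $f\in M_x$, use
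  freeness to choose $\sigma\in H^0(\P_1,f^*T_X)$ with $\sigma(0)=w$.
  The section $\theta(\sigma)\in H^0(\P_1,f^*L)$ does not depend on
  this choice. Indeed, let $\xi$ be the difference of two choices, and
  apply lemma~\ref{lem:pencil} to a neighborhood $S$ of $f$ in $M$.
  Then $d\varphi(\xi)=\xi(0)=0$, and formulas \eqref{eq:pencil} and
  \eqref{eq:beta} give $\theta(\xi)=0$.

  Since $f^*L$ has degree one and $\theta(w)\ne0$, the section
  $\theta(\sigma)$ has exactly one zero, which is simple and different
  from $0$. Locally on $M_x$ we may choose $\sigma$ holomorphically,
  so this zero depends holomorphically on $f$. It is compatible with
  the action of $B$, because $\sigma$ can be reparameterized along
  with $f$. The zeros thus form a section $\Sigma'\subset U_x$
  disjoint from $\Sigma$.

  A $\P_1$-bundle with two disjoint sections is the projective
  completion of the normal bundle of either one. The differential of
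  $\iota_x$ along the fibers identifies the normal bundle of $\Sigma$
  with the tautological bundle $\tau_x^*\O(-1)$. As $\tau_x$ is an
  embedding, $U_x$ is therefore the blow-up of $C$ at its vertex, with
  exceptional divisor $\Sigma$.

  We now have two proper surjections, $U_x\to C$ and
  $\iota_x:U_x\to\locus(H_x)$. Each has the set $\Sigma$ as one fiber
  and is injective elsewhere; for $\iota_x$, this is
  corollary~\ref{cor:injective}. Both maps are thus birational. Since
  $U_x$ is smooth, their Stein factorizations pass through the
  normalizations of $C$ and of $\locus(H_x)$, respectively. In either
  case, the intermediate space is the quotient of $U_x$ which
  collapses each connected component of $\Sigma$, equipped with the
  direct image of $\O_{U_x}$. The two normalizations therefore agree.
\end{proof}

\end{document}
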